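\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\Kmn{K_{m\times n}}
\def\T{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Cyclic $C_\ell$-factorizations of the complete multipartite graph]
{Cyclic $C_\ell$-factorizations of the complete multipartite graph: cycle length divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(m,n,\ell)$ with $\ell\equiv 0\pmod 4$ for which the complete multipartite graph $\Kmn$ has a factorization into $\ell$-cycles that is invariant under $\Z_{mn}$. The answer was previously known for the two extreme lengths $\ell=4$ and $\ell=mn$. Besides the known obstructions there is exactly one new family of exceptions: the cocktail party graphs of order a power of $2$, with $\ell\geq 8$.
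\end{abstract}

\maketitle

\section{Introduction}

Let $m,n\geq2$, and let $\Kmn$ be the complete multipartite graph with $m$ parts of size $n$. We take $\Z_{mn}$ as its vertex set, two vertices being adjacent when they are not congruent modulo $m$. An \emph{$\ell$-cycle system} of $\Kmn$ is a partition of its edges into cycles of length $\ell$. A \emph{$C_\ell$-factorization} is a partition of its edges into spanning subgraphs, called \emph{factors}, whose components are cycles of length $\ell$. Either structure is \emph{cyclic} if it is preserved by the translation $z\mapsto z+1$.

The existence of $C_\ell$-factorizations of $\Kmn$ is the uniform case of the multipartite Oberwolfach Problem, and was settled by Liu \cite{L2000,L2003}. When $4\mid\ell$, one exists if and only if $n$ is even and $\ell\mid mn$.

Less is known in the cyclic setting. The hamiltonian case $\ell=mn$ was solved for complete graphs by Buratti and Del Fra \cite{BDF}, for $n=2$ by Jordon and Morris \cite{JM}, and for even $m$ by Merola, Pasotti and Pellegrini \cite{MPP}. The work closest to ours is that of Pasotti and Pellegrini \cite{PP}, who posed the problem for even $\ell$ and solved it for $\ell=4$ and $\ell=mn$. For intermediate lengths there are general results on cyclic cycle systems. Jordon and Morris \cite{JM17} treat $K_{m\times 2}$ for even $\ell\mid 2m$, and Burgess, Merola and Traetta \cite{BMT} treat $\Kmn$ for $m\geq3$ and $2\ell\mid(m-1)n$. These results do not arrange the cycles into factors.

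Here we solve the factorization problem for every length divisible by four.

\begin{thm}\label{main}
Let $m,n\geq 2$ and let $\ell$ be a positive multiple of $4$. Then $\Kmn$ has a cyclic $C_\ell$-factorization if and only if the following four conditions hold:
\begin{itemize}
\item[(a)] $n$ is even and $\ell$ divides $mn$;
\item[(b)] if $m\equiv0\pmod 4$ and $n\equiv 2\pmod 4$, then $2\ell$ divides $mn$;
\item[(c)] if $n=2$ and $m$ is a power of $2$, then $\ell=4$;
\item[(d)] if $n=\ell=4$, then $m$ is not a power of an odd prime.
\end{itemize}
\end{thm}

The case $\ell=4$ is \cite[Theorem 1.1]{PP}, and we quote it. For $\ell\geq8$ our constructions use no earlier existence result. Condition (c) is not seen by cycle systems: by \cite{JM17}, the graph $K_{2^b\times2}$ has a cyclic $\ell$-cycle system for every divisor $\ell\geq 8$ of $2^b$.

We do not solve the remaining even case, $\ell\equiv2\pmod 4$. We prove a necessary condition that also applies to it, and we show by an example that the known necessary conditions are then not sufficient.

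Section \ref{sec2} recalls the results that we quote and translates the problem into one about differences. Section \ref{sec3} gives the necessary conditions. Section \ref{sec4} introduces the sets from which the factors are built. Sections \ref{sec5} and \ref{sec6} contain the constructions, divided according to the power of $2$ in $m$. Theorem \ref{main} is deduced in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

We write $|a|_2$ for the exponent of $2$ in a positive integer $a$. We shall use the following two results.

\begin{thm}\cite[Theorem 1.1]{PP}\label{C4}
The graph $\Kmn$ has a cyclic $C_4$-factorization precisely in these cases: $m$ and $n$ are even; or $m$ is odd, $4\mid n$, and $m$ is not a prime power if $n=4$.
\end{thm}

\begin{thm}\cite[Theorem 3.3(a),(c)]{MPP}\label{parity}
Let $n\equiv2\pmod4$. There is no cyclic $\ell$-cycle system of $\Kmn$ if $4\mid m$ and $|\ell|_2=|m|_2+1$, or if $m\equiv2,3\pmod 4$ and $4\nmid\ell$.
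\end{thm}

Suppose that $\Kmn$ has a $C_\ell$-factorization with $\ell$ even. Then $\ell\mid mn$ and the degree $(m-1)n$ is even, so $n$ is even. From now on we assume that $n$ is even and $\ell\mid mn$, and we put $v=mn$ and $G=\Z_v$.

A \emph{difference} is a pair $\pm d$ with $d\in G\setminus mG$, and we refer to it by either of its elements. Since $v/2\in mG$, there are exactly $(m-1)n/2$ differences.

A \emph{walk} consists of an initial vertex $c_0$, which is $0$ unless stated otherwise, and \emph{steps} $d_1,\ldots,d_r\in G\setminus mG$. Its vertices are $c_i=c_0+d_1+\cdots+d_i$ for $0\leq i\leq r$, and its \emph{sum} is $d_1+\cdots+d_r$. We write $-Q$ for the walk obtained from $Q$ by negating the steps. An expression such as $(Q,d,Q',d')$ denotes the walk obtained by concatenating the indicated steps.

\begin{defini}
A \emph{piece} is a walk with $r$ steps, where $r\mid \ell$, whose sum $\sigma$ has order $\ell/r$. We denote it by $[c_0,\ldots,c_{r-1}]_\sigma$, and we do not count $c_r$ among its vertices.

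For $k\mid v$, a \emph{block of index $k$} is a set of pieces whose sums lie in $kG$ and whose vertices together form a complete residue system modulo $k$.

A set of differences is \emph{decomposable} if there is a family of blocks whose steps represent each of these differences exactly once, and no others.
\end{defini}

The next lemma is the $2$-starter method of Buratti and Rinaldi \cite{BR}, in the relative form of \cite[Section 2]{PP}.

\begin{lem}\label{starter}
The graph $\Kmn$ has a cyclic $C_\ell$-factorization if and only if the set of all differences is decomposable.
\end{lem}

\begin{proof}
Consider a block of index $k$. Repeating the steps of a piece $\ell/r$ times traces an $\ell$-cycle. The translates of these cycles by $kG$ form a factor $F$. For every step $d$ of the block, the factors $F,F+1,\ldots,F+k-1$ contain each edge $\{z,z+d\}$ exactly once. This proves sufficiency.

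Conversely, let $F$ be a factor in a cyclic factorization, and let $kG$ be its stabilizer. A translation taking one edge of $F$ to another lies in $kG$. A nonzero translation fixes no vertex and no edge, so the stabilizer of a cycle of $F$ acts on that cycle by rotations. The cycle is therefore traced by a piece whose sum generates its stabilizer. Choosing one cycle in each $kG$-orbit of cycles of $F$ gives a block, whose steps represent each difference occurring in $F$ once. Do this for one factor in each $G$-orbit of factors.
\end{proof}

\section{Necessary conditions}\label{sec3}

A block of index $k$ has exactly $k$ steps, so $k\leq(m-1)n/2$. If one of its steps $d$ lies in $kG$, then $d$ joins two vertices that are congruent modulo $k$. So $d$ is the only step of its piece, and it has order $\ell$. Arguments of this kind are used in \cite{BDF,JM,PP}.

\begin{prop}\label{primepower}
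Let $\ell$ be even and let $m$ be a power of a prime $p$. If $K_{m\times 2}$ has a cyclic $C_\ell$-factorization, then $p=2$ and $\ell=4$.
\end{prop}

\begin{proof}
Let $d=2m/p$ if $p$ is odd, and $d=m/2$ if $p=2$. The index of the block containing the difference $d$ is a divisor of $2m$ smaller than $m$, so it divides $d$. Hence $d$ has order $\ell$. The order of $d$ is $p$ in the first case, which is impossible, and $4$ in the second.
\end{proof}

\begin{cor}\label{necessary}
Conditions {\rm (a)--(d)} of Theorem \ref{main} are necessary.
\end{cor}

\begin{proof}
We saw (a) in Section \ref{sec2}. Conditions (b), (c) and (d) follow from Theorem \ref{parity}, Proposition \ref{primepower} and Theorem \ref{C4}, respectively.
\end{proof}

When $\ell\equiv2\pmod 4$, Theorem \ref{parity} and Proposition \ref{primepower} do not account for all the exceptions.

\begin{prop}
The graph $K_{3\times4}$ has no cyclic $C_6$-factorization.
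\end{prop}

\begin{proof}
The difference $4$ has order $3$ in $\Z_{12}$. So it lies in a block whose index is at most $4$ and does not divide $4$, that is, a block of index $3$. The sums of its pieces have order dividing $4$, so the block is a single piece with three steps and sum $6$. The three steps are congruent modulo $3$. After negating them if necessary, they are $4$ and two of $1,7,10$. Their sum is then $0$, $3$ or $9$, a contradiction.
\end{proof}

\section{Auxiliary sets and notation}\label{sec4}

In Sections \ref{sec4}--\ref{sec6} we assume that $\ell\geq8$, that $4\mid\ell$, and that conditions (a)--(c) of Theorem \ref{main} hold. Put
$$h=\ell/2,\qquad t=v/\ell,\qquad x=2t,\qquad \tau=|t|_2,\qquad e=|h|_2\geq1,\qquad b=|m|_2.$$
Thus $t$ has order $\ell$ and $x$ has even order $h$. Let $m_0$ and $n_0$ be the odd parts of $m$ and $n$, and put
$$w=m_0n_0,\qquad s=\gcd(m_0,t),\qquad u=m_0/s,\qquad N=2^{e-1}n_0.$$
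Then $v=2^{\tau+e+1}w$. Moreover $m_0\mid jt$ if and only if $u\mid j$, and in particular $2u\mid h$.

The \emph{level} of $d\in G$ is the largest $j$ such that $2^j$ divides both $d$ and $v$. We divide the differences into three sets:
\begin{itemize}
\item $X$: those of level greater than $\tau$ that are not divisible by $m_0$;
\item $Y$: those of level greater than $\tau$ that are divisible by $m_0$;
\item $Z$: those of level at most $\tau$.
\end{itemize}
Note that $X$ is empty if $m_0=1$, and $Y$ is empty if $b\leq\tau+1$.

A \emph{twin} is a set $\{d,d+x\}$ of two distinct differences. More generally, a \emph{ladder} is a set of $2r$ distinct differences of the form
$$L_r(c)=\{c,\;c+x,\;\ldots,\;c+(2r-1)x\}.$$
We regard $L_r(c)$ as the union of the $r$ twins $\{c+2ix,c+(2i+1)x\}$, $0\leq i<r$. For $g\mid x$, the \emph{class} of $L_r(c)$ modulo $g$ is the pair of residues $\pm c$. Likewise, the class of an edge $\{a,a'\}$ on $\Z_g$ is $\pm(a-a')$. If $c$ has level at most $\tau$, all elements of $L_r(c)$ have that level. A twin of level $0$ is called \emph{odd}.

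Let $k\mid v$, $g=\gcd(k,x)$ and $r=k/g$. We say that a walk or a piece \emph{covers} $S\subseteq\Z_g$ if its vertices, reduced modulo $k$, run exactly once through the residues lying above $S$. We obtain a block of index $k$ from any pieces that have sums in $kG$ and cover the parts of a partition of $\Z_g$.

\begin{lem}\label{basic}
Let $k,g,r$ be as above.
\begin{itemize}
\item[(a)] If $g\nmid c$, a ladder $L_r(c)$ gives a piece, with sum in $kG$, covering any prescribed edge $\{a,a+c\}$ on $\Z_g$.
\item[(b)] If $k\mid x$, two disjoint twins $\{d,d+x\}$ and $\{d',d'+x\}$ give a piece, with sum in $kG$, whose vertices modulo $k$ are $a,\,a+d,\,a+d+d',\,a+d'$ for any prescribed $a$. We call it a \emph{parallelogram}.
\item[(c)] An odd twin is decomposable, and so is a single difference of order $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
We have $rx=\mathrm{lcm}(k,x)$, so $r\mid h$, and $x$ has order $r$ modulo $k$. For (a), start at $a$ and take the steps
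\begin{equation}\label{ladder}
c+(2r-1)x,\quad -(c+(2r-2)x),\quad\ldots,\quad c+x,\quad -c.
\end{equation}
The sum is $rx$, which has order $\ell/2r$. The vertices are $a+ix$ and $a+c+(2r-1-i)x$ for $0\leq i<r$. For (b), take the steps $d+x,\,d'+x,\,-d,\,-d'$. Their sum $2x$ has order $\ell/4$. For (c), use (a) with $k=2$, and the block $\{[0]_d\}$ of index $1$.
\end{proof}

For $\ell=4$, doubling the edges of a matching as in (a) is the basic operation of \cite{PP}. Walks with alternating steps are standard in this subject, see \cite{BDF,BMT,JM,MPP}, and so are the ``patterned'' matchings $\{i,-i\}$ used below.

Our next lemma disposes of the twins of positive level.

\begin{lem}\label{twins}
Let $1\leq j\leq\tau$, and let $\T$ be a set of disjoint twins with levels between $1$ and $j$. Suppose that $\T$ has $T$ twins of level $j$ and, for $1\leq i<j$, exactly $\nu_i$ twins in each class of level $i$ modulo $2^{j+1}$. If $j\geq2$, suppose also that
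\begin{equation}\label{hyp}
T+2\leq\nu_{j-1}\leq\cdots\leq\nu_1.
\end{equation}
Then the union of $\T$ is decomposable, possibly after adding one odd twin, which may be chosen arbitrarily.
\end{lem}

\begin{proof}
The perfect matching on $\Z_{2^{j+1}}$ with edges $\{0,2^j\}$ and $\{i,-i\}$, $0<i<2^j$, has two edges in every nonzero even class. Placing a twin on each edge gives a block of index $2^{j+1}$. Form $\lfloor T/2\rfloor$ such blocks.

Let $\epsilon\in\{0,1\}$ be the parity of $T$. If $\epsilon=1$, form one more block, in which the edges $\{0,2^j\}$ and $\{2^{j-1},-2^{j-1}\}$ are replaced by a parallelogram made of a twin of level $j$ and a twin of level $j-1$. When $j=1$, the latter is the additional odd twin, and the proof is complete.

Let $j\geq2$ and $D=\nu_{j-1}-T\geq2$. There is just one class of level $j-1$ modulo $2^{j+1}$, and $T'=D-2\epsilon\geq0$ of its twins remain. For $1\leq i\leq j-2$, a class of level $i$ modulo $2^j$ is the union of two classes modulo $2^{j+1}$, so it retains $\nu_i'=2(\nu_i-T-\epsilon)$ twins. These numbers are nonincreasing in $i$, and $\nu_i'\geq2D-2\epsilon\geq T'+2$. We conclude by induction on $j$.
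\end{proof}

The last two lemmas of this section deal with $X$.

\begin{lem}\label{lemX}
Let $m_0>1$.
\begin{itemize}
\item[(a)] If $e\geq2$, the union of $X$ with any $N/2$ disjoint odd twins is decomposable.
\item[(b)] Let $e=1$, and let $y\in Z$ be such that $y+(u-1)t$ has order $\ell/u$. Then the union of $X\cup\{y\}$ with any $(N-1)/2$ disjoint odd twins avoiding $y$ is decomposable.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_0=2^{\tau+1}G$, a group of order $2^ew$ containing $x$. If $s\nmid c$, the $2uN$ elements of $G_0$ congruent to $c$ modulo $s$ form a union of cosets of $\langle x\rangle$. Since $2u\mid h$, the differences of $X$ in each nonzero class modulo $s$ split into $N$ ladders of size $2u$.

Let $K=m_0G_0$, of order $2N$. The elements of $sG_0\setminus K$ are partitioned by the sets
$$D_\kappa=\{\kappa+jx:1\leq j<u\},\qquad\kappa\in K.$$
We have $-D_\kappa=D_{-\kappa-ux}$ and $ux\in K\setminus2K$. Hence the $N$ sets $D_\kappa$ with $\kappa\in2K$ represent each remaining difference of $X$ once. Let $P_\kappa$ be the walk with steps
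$$\kappa+(u-1)x,\quad-(\kappa+(u-2)x),\quad\ldots,\quad-(\kappa+x);$$
it is a single vertex if $u=1$. Its sum is $(u-1)t$. Modulo $2m_0$, its vertices are $0,x,\ldots,(u-1)x$ in some order. We form blocks of two types.

\emph{Type I, of index $2m_0$.} Here $\gcd(2m_0,x)=2s$. Take two walks $P_\kappa,P_{\kappa'}$ and an odd twin $\{d,d+x\}$. The walk $(P_\kappa,\,d+x,\,P_{\kappa'},\,-d)$ has $2u$ steps and sum $ux$, so it is a piece. It covers $\{0,d\}\subseteq\Z_{2s}$. Complete the block by placing ladders on the edges $\{2i,-2i\}$ and $\{d+2i,d-2i\}$, $1\leq i\leq(s-1)/2$. This takes two ladders from each nonzero class modulo $s$.

\emph{Type II, of index $m_0$.} Here $\gcd(m_0,x)=s$. With $y$ as in (b), the walk $(P_\kappa,y)$ is a piece with $u$ steps. Its sum lies in $\langle ut\rangle\subseteq m_0G$, and it covers $\{0\}\subseteq\Z_s$. Complete the block by placing ladders on the edges $\{i,-i\}$, $1\leq i\leq(s-1)/2$. This takes one ladder from each nonzero class modulo $s$.

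For (a), use $N/2$ blocks of type I. For (b), use $(N-1)/2$ blocks of type I and one of type II.
\end{proof}

\begin{lem}\label{lemX2}
Let $m_0>1$, $e=1$ and $u=1$. Suppose that we are given disjoint odd twins, two in each odd class modulo $2s$ other than the class of $s$, together with $(N-1)/2$ further ones. Then the union of $X$ with some of these twins is decomposable.
\end{lem}

\begin{proof}
Use the further twins in $(N-1)/2$ blocks of type I. What remains of $X$ is one twin in each nonzero even class modulo $2s$. We put all of these into one block of index $2s$.

Identify $\Z_{2s}$ with $\Z_2\times\Z_s$, and set $\alpha_i=(0,i)$ and $\beta_i=(1,i+2)$. Write $s=2a+1$ and $r=\lfloor a/2\rfloor$. The pairs $\{i,1-i\}$, $1\leq i\leq a$, partition $\Z_s\setminus\{a+1\}$ and represent each nonzero class once. Place twins on the edges
\begin{gather*}
\{\alpha_i,\alpha_{1-i}\}\quad(1\leq i\leq r),\qquad\{\alpha_{a+1},\beta_{a+1}\},\\
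\{\beta_i,\beta_{1-i}\},\quad\{\alpha_i,\beta_{2r+1-i}\},\quad\{\alpha_{1-i},\beta_{i-2r}\}\qquad(r<i\leq2r).
\end{gather*}
If $a$ is odd, also place a parallelogram on $\alpha_a,\alpha_{1-a},\beta_{1-a},\beta_a$. Every vertex is now covered once, and every nonzero even class is used once.

The odd twins required have classes $\pm(1,z)$, where $z$ runs through
$$2,\quad2\pm1,\quad2\pm3,\quad\ldots,\quad2\pm(2r-1),$$
and $z=2$ occurs a second time if $a$ is odd. Since $s\geq4r+1$, the displayed values are distinct and nonzero modulo $s$. If $a$ is odd, then $s=4r+3$ and none of them is congruent to $-2$. So no odd class is needed more than twice, and the class of $s$ is not needed.
\end{proof}

\section{Cyclic $C_\ell$-factorizations of $\Kmn$, $b\leq\tau+1$}\label{sec5}

In this section $Y$ is empty. For $0\leq j\leq\tau$ put
$$\mu_j=\begin{cases}2^{e-1}w&\text{if }j<b,\\2^{e-1}(w-n_0)&\text{if }j\geq b.\end{cases}$$
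A residue class of level $j$ modulo $2^{\tau+1}$ contains $2\mu_j$ elements of $G\setminus mG$. Hence each class of level $j<\tau$ modulo $2^{\tau+1}$ contains $2\mu_j$ differences, and there are $\mu_\tau$ differences of level $\tau$.

\begin{lem}\label{pairing}
The set $Z$ can be partitioned into twins and at most two single differences, both of level $\tau$. If $e=1$ and $\ell\nmid n$, one single difference is an element $y$ such that $y+(u-1)t$ has order $\ell/u$. Every other single difference has order $\ell$.
\end{lem}

\begin{proof}
Among the cosets of $\langle x\rangle$ of level at most $\tau$, only $t+\langle x\rangle$ is its own negative. From each other pair of opposite cosets choose one, and list it cyclically as $c,c+x,c+2x,\ldots$. If it misses $mG$, pair consecutive terms; this is possible because $h$ is even. If it meets $mG$, then $b\leq\tau$, and exactly every $u$-th term lies in $mG$. The other terms form runs of even length $u-1$, and we pair consecutive terms in each run.

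The differences in $t+\langle x\rangle$ are the $jt\notin mG$ with $j$ odd and $0<j<h$. If $b>\tau$, all $h/2$ values of $j$ occur. Pair consecutive ones, leaving out $y=t$ if $e=1$.

Let $b\leq\tau$, so that $jt\in mG$ if and only if $u\mid j$. If $u=1$, which here means $\ell\mid n$, there is nothing to pair. Otherwise the relevant $j$ form the sets
$$J_i=\{j\text{ odd}:iu<j<(i+1)u\},\qquad0\leq i<h/u,$$
each of size $(u-1)/2$.

Suppose that $u\equiv3\pmod4$. Leave out $t$ and $(h-1)t$, which have order $\ell$, and take $y=t$ if $e=1$. Pair consecutive terms in the rest of the first set, in the rest of the last set, and in each of $J_1\cup J_2,\ J_3\cup J_4,\ldots$

Suppose that $u\equiv1\pmod4$. Pair consecutive terms in each $J_i$. If $e=1$, make the following change. By the Chinese Remainder Theorem there is an integer $\lambda$ such that $\lambda$ and $u\lambda-2$ are both coprime to $\ell$. The elements
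$$(u\lambda-u+1)t,\quad(u\lambda-u+3)t,\quad\ldots,\quad(u\lambda-2)t$$
represent the differences belonging to one of the sets $J_i$. Call the first of them $y$, leave out the first and the last, and pair the others consecutively. The last has order $\ell$, and $y+(u-1)t=u\lambda t$ has order $\ell/u$.
\end{proof}

\begin{prop}\label{first}
If $b\leq\tau+1$, then $\Kmn$ has a cyclic $C_\ell$-factorization.
\end{prop}

\begin{proof}
Partition $Z$ as in Lemma \ref{pairing}. We first decompose $X$ together with $y$, if $y$ is present, keeping at least one odd twin unused when $\tau\geq1$.

If $m_0=1$, then $X$ is empty and $y$ has order $\ell$, so no odd twin is used. Let $m_0>1$, so that $\mu_0\geq2N$. The number of odd twins is at least $N-1\geq\lfloor N/2\rfloor$ if $\tau=0$, and at least $2N>\lfloor N/2\rfloor$ if $\tau\geq1$. So Lemma \ref{lemX} applies unless $e=1$ and $\ell\mid n$.

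In that remaining case $m\mid t$, so $u=1$. Also $N=n_0\geq\ell/4\geq3$. Each odd class modulo $2s$ other than the class of $s$ contains $2^\tau n_0$ twins. We have $2^\tau n_0-2\geq(n_0-1)/2$, with strict inequality if $\tau\geq1$. So Lemma \ref{lemX2} applies.

Next we decompose the twins of positive level, which exist only if $\tau\geq1$.

Suppose that $m_0=1$ and $b\leq\tau$. Then $\ell\mid n$, so $n\geq8$, and all twins have level less than $b$. If $b\geq2$, apply Lemma \ref{twins} with $j=b-1$, $T=n/4$ and $\nu_i=n/2$.

Otherwise $\mu_\tau\geq2$, since $\ell\geq8$. We apply Lemma \ref{twins} with $j=\tau$, $T\leq\mu_\tau/2$ and $\nu_i=\mu_i\geq\mu_\tau$. Condition \eqref{hyp} holds if $\mu_\tau\geq3$. If $\mu_\tau=2$, then either $\ell=8$ and $w=1$, or $\ell=12$ and $u=w=3$. In the first case the differences of level $\tau$ are $t$ and $3t$, and we use them as blocks of index $1$. In the second case they are the single differences of Lemma \ref{pairing}. So $T=0$ in both cases, and \eqref{hyp} holds again.

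What is left consists of odd twins and differences of order $\ell$. Lemmas \ref{basic}(c) and \ref{starter} complete the proof.
\end{proof}

\begin{ex}
Let $m=15$, $n=4$ and $\ell=12$, so that $x=10$, $s=5$, $u=3$ and $y=5$. The block of type II consists of
$$[0,20,10]_{15},\qquad[4,56,14,46,24,36]_{30},\qquad[3,57,13,47,23,37]_{30}.$$
The other blocks come from the difference $25$, which has order $12$, and the odd twins $\{d,d+10\}$ with $d=1,3,21,23,41,43$.
\end{ex}

\section{Cyclic $C_\ell$-factorizations of $\Kmn$, $b\geq\tau+2$}\label{sec6}

Throughout this section we put
$$k=2^b,\qquad g=\gcd(k,x)=2^{\tau+1},\qquad q=k/g,\qquad R=m_0n/2,$$
and we write $L(c)$ for $L_q(c)$. Classes are taken modulo $g$, and covering refers to these values of $k$ and $g$. The number $q$ is even, and both $qx$ and $m$ are odd multiples of $k$. Since $|h/q|_2=|n|_2$, we have $e\geq2$ and $N=qn/2$.

We first cut $Z$ into ladders. No element of level at most $\tau$ lies in $mG$. For any such element $c$, the $R$ sets
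\begin{equation}\label{cut}
L(c+\kappa),\qquad\kappa\in2kG,
\end{equation}
partition $c+gG$. So each class of level less than $\tau$ splits into $R$ ladders, and we are free to choose the representative $c$ in \eqref{cut}.

At level $\tau$ we take $c=t$ and observe that $-L(t+\kappa)=L(t-\kappa-2qx)$. If $4\mid n$, none of these sets is its own negative, and the differences of level $\tau$ form $R/2$ ladders. If $n\equiv2\pmod4$, then $R=w$ is odd, and exactly one of the sets is its own negative, namely the one with $\kappa=v/2-qx$. The differences of level $\tau$ then form $(w-1)/2$ ladders together with the set
$$E=\{v/2+t+jx:0\leq j<q\}.$$

Next we cut $Y$ into walks. Let $\xi=m/q$, an odd multiple of $g$, and let
$$I_i=\{im+j\xi:1\leq j<q\},\qquad i\in\Z_n.$$
Since $-I_i=I_{-1-i}$, the $n/2$ sets $I_i$ with $i$ even represent each difference of $Y$ once. Let $Q_i$ be the walk with steps
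$$im+(q-1)\xi,\quad-(im+(q-2)\xi),\quad\ldots,\quad im+\xi.$$
It has sum $im+m/2$, and it covers one element of $\Z_g$, as does $-Q_i$.

By Lemmas \ref{starter}, \ref{basic}(c) and \ref{lemX}(a), it suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] $Y\cup Z$ can be partitioned into a decomposable set and odd twins, with at least $qn/4$ odd twins if $m_0>1$.
\end{itemize}

\begin{prop}\label{second}
If $\tau=0$ and $b\geq2$, then $\Kmn$ has a cyclic $C_\ell$-factorization.
\end{prop}

\begin{proof}
Here $g=2$, and condition (b) gives $4\mid n$. Group the sets $I_i$ with $i$ even into $n/4$ pairs $I_i,I_{i+n/2}$. For odd $d$, the walk
$$(Q_{i+n/2},\;d+qx,\;-Q_i,\;-d)$$
has $2q$ steps and sum $v/2+qx=(1+h/2q)\,qx$. Since $4$ divides $h/q$, this sum has order $h/q$. So the walk is a piece, and it forms a block of index $k$.

We need $n/4$ disjoint pairs of differences $\{d,d+qx\}$. A ladder $L(c)$ provides two of them, with $d=c$ and $d=c+x$, and its other elements remain paired in twins. If $n/4$ is odd, we reserve $L(t)=\{t,3t,\ldots,(4q-1)t\}$ for one last pair, with $d=-t$. This removes $t$ and $(2q-1)t$, and leaves two runs of even lengths $q-2$ and $q$, which split into twins.

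We have used $\lceil n/8\rceil\leq R/2$ ladders. There remain $(qm_0-1)n/4$ odd twins, which proves $(*)$.
\end{proof}

\begin{prop}\label{third}
If $\tau\geq1$ and $b\geq\tau+2$, then $\Kmn$ has a cyclic $C_\ell$-factorization.
\end{prop}

\begin{proof}
Write $n/2=4f+\rho$ with $0\leq\rho\leq3$. The sets $I_0,I_2,\ldots,I_{8f-2}$ will be used in Step 2, and the other $\rho$ sets in Step 1. For a ladder $L(c)$ of level $\tau$, let $B(c)$ be the walk \eqref{ladder} without its last step $-c$. It has sum $qx+c$ and covers $\{0,2^\tau\}$.

We shall use the perfect matchings on $\Z_g$ given by
$$M(y)=\{\{z,y-z\}:z\text{ even}\},\qquad y\text{ odd}.$$
The matching $M(y)$ has two edges in each odd class. Those of class $\pm y$ are $\{0,y\}$ and $\{2^\tau,y+2^\tau\}$.

\smallskip\noindent
\underline{Step 1:} a block of index $k$ containing $\rho$ of the sets $I_i$. If $\rho=0$ there is nothing to do.

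\emph{Let $\rho=2$}, and let $I_i,I_{i'}$ be the two sets. Here $4k\mid v$, and $qx$ and $(i+i'+1)m$ are odd multiples of $k$. So we can choose $\eta=\pm1$ and $\kappa\in2kG$ such that
$$2\kappa=qx-\eta(i+i'+1)m.$$
Put $c=t+\kappa$. The walk
$$(\eta Q_i,\;c,\;\eta Q_{i'},\;1,\;B(c),\;-(1+x))$$
has $4q$ steps and sum $\eta(i+i'+1)m+qx+2c-x=2qx$. So it is a piece, and it covers $\{0,2^\tau,1,1+2^\tau\}$. It uses $I_i$, $I_{i'}$, the ladder $L(c)$ and the first twin of $L(1)$. Complete the block by placing ladders on the edges of $M(1)$ that are not of class $\pm1$.

\emph{Let $\rho$ be odd.} Then $n\equiv2\pmod4$, and $R=w\geq3$ by condition (c). The difference $v/2+t=(h+1)t$ has order $\ell$, and we use it as a block of index $1$. Choose one of the $(w-1)/2$ ladders $L(c)$ of level $\tau$, and one of our sets $I_i$. As $c\equiv t\pmod k$, the elements of
$$I_i\;\cup\;(E\setminus\{v/2+t\})\;\cup\;\{c\}$$
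are congruent modulo $k$ to $t,2t,\ldots,(2q-1)t$ in some order. They therefore give a walk $A$ with steps congruent to $(2q-1)t,-(2q-2)t,\ldots,t$. This walk covers $\{0,2^\tau\}$, and its sum is congruent to $qt$ modulo $k$, hence divisible by $g$.

If $\rho=1$, let $B=B(c)$. If $\rho=3$, let $B=(Q_{i'},\,c+x,\,Q_{i''})$, where $I_{i'}$ and $I_{i''}$ are the other two sets; then $q-1$ twins of $L(c)$ remain. In either case $B$ covers $\{0,2^\tau\}$, and its sum has level $\tau$.

Let $\Delta$ be the total of the sums of $A$ and $B$. Then $2qx-x-\Delta$ has level $\tau\geq1$, so it equals $2d$ for some $d$ of level $\tau-1$. The walk
$$(A,\;d,\;B,\;d+x)$$
has $4q$ steps and sum $2qx$. So it is a piece, and it covers the four multiples of $2^{\tau-1}$ in $\Z_g$. We take $d$ as the representative of its class in \eqref{cut}, so that this piece uses the first twin of $L(d)$. Complete the block by placing ladders on the edges $\{j,-j\}$ with $0<j<2^\tau$ and $j\neq2^{\tau-1}$. This takes two ladders from each class of level $1,\ldots,\tau-1$. Since $R\geq3$, we can avoid $L(d)$.

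\smallskip\noindent
\underline{Step 2:} the other sets $I_i$. Let $y=d$ if $\tau=1$ and $\rho$ is odd, and let $y=1$ otherwise. We take $y$ as the representative of its class in \eqref{cut}. The ladders $L(y+2am)$ with $0\leq a\leq2f$ are distinct members of this partition. For $1\leq a\leq f$ put
$$y_1=y+(4a-2)m+qx,\qquad y_2=y+4am.$$
Then $\{y_1,y_1+x\}$ is a twin of $L(y+(4a-2)m)$, because $q$ is even, and $\{y_2,y_2+x\}$ is a twin of $L(y+4am)$. With $i=8(a-1)$, the walks
$$(Q_{i+2},\;y_1,\;-Q_i,\;-y_2),\qquad(Q_{i+6},\;y_1+x,\;-Q_{i+4},\;-(y_2+x))$$
have $2q$ steps and sum $2m+y_1-y_2=qx$. So they are pieces, and each covers $\{0,y\}$. Complete each of them to a block by placing ladders on the other edges of $M(y)$.

Step 2 touches $4f$ ladders in each odd class, and Step 1 touches at most $\rho$. Since $4f+\rho=n/2\leq R$, there are enough ladders. At least one odd twin remains: it lies in $L(y+2m)$ if $f\geq1$, and in $L(y)$ if $f=0$. If $m_0>1$, each odd class has at least $R-n/2\geq n$ untouched ladders, so at least $qn/4+1$ odd twins remain.

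\smallskip\noindent
\underline{Step 3:} the remaining twins of positive level. To prove $(*)$, it is enough to decompose these with the help of at most one odd twin. If $\tau=1$, Lemma \ref{twins} does this. So let $\tau\geq2$, and use the notation of that lemma with $j=\tau$.

If $\rho$ is even, then $\nu_i=qR\geq4$ and $T\leq qR/2$, so \eqref{hyp} holds. If $\rho$ is odd, then
$$\nu_1=\cdots=\nu_{\tau-2}=(w-2)q,\qquad\nu_{\tau-1}=(w-2)q-1.$$
Also $T=(w-3)q/2$ for $\rho=1$, and $T=(w-1)q/2-1$ for $\rho=3$. So \eqref{hyp} holds whenever $w\geq5$.

Finally let $\rho$ be odd and $w=3$. If $\rho=1$, no twin of level $\tau$ remains. If $\rho=3$, then $n=6$, $m_0=1$ and $f=0$. In this case no odd twins need to be kept for $(*)$, and each odd class still has all its $3q$ twins. Put each of the $q-1$ twins of level $\tau$ into its own block of index $g$. This block consists of a parallelogram on $0,2^\tau,2^\tau+1,1$ and of odd twins on the edges of $M(1)$ that avoid these vertices. These blocks take at most $2(q-1)$ twins from each odd class, so an odd twin still remains.

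For both values of $\rho$ we now apply Lemma \ref{twins} with $j=\tau-1$, $T=q-1$ and $\nu_i=2q$. This proves $(*)$.
\end{proof}

\begin{ex}
Let $m=24$, $n=2$ and $\ell=8$, so that $x=12$, $\tau=1$, $q=2$ and $\rho=1$. With $c=22$ and $d=17$, Step 1 gives the blocks
$$\{[0]_{30}\}\qquad\text{and}\qquad\{[0,42,30,4,21,31,33,19]_0\}$$
of indices $1$ and $8$. Lemma \ref{lemX} gives the block $\{[0,13]_{12},\,[4,20]_{12},\,[5,45]_{12}\}$ of index $6$. The remaining differences form the odd twins $\{9,21\}$, $\{25,37\}$, $\{33,45\}$ and $\{41,5\}$.
\end{ex}

\section{Proof of Theorem \ref{main}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Corollary \ref{necessary}. Conversely, suppose that (a)--(d) hold. If $\ell=4$, the factorization exists by Theorem \ref{C4}. If $\ell\geq8$, it exists by Proposition \ref{first} when $b\leq\tau+1$, and by Propositions \ref{second} and \ref{third} when $b\geq\tau+2$.
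\end{proof}

\end{document}
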